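\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Crit{\mathrm{Crit}}
\def\supp{\operatorname{supp}}

\title{\textbf{A Short Proof of the $C^0$-Rigidity\\ of Characteristic Foliations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Serraille and Stoki\'c showed that a contact homeomorphism between two smooth surfaces in a contact $3$--manifold matches their singular points and their characteristic leaves. We give a short proof, in which both assertions come from one monotonicity property of the minimax selector of a Legendrian front. The same property shows that the leaves keep their orientation when the approximating contactomorphisms preserve the coorientation. This answers a question of the same authors.
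\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a surface in a contact $3$--manifold $(Y,\xi)$. A point $x\in\Sigma$ is \textit{singular} if $T_x\Sigma=\xi_x$, and \textit{regular} otherwise. At the regular points $T\Sigma\cap\xi$ is a line field. Its maximal integral curves are the \textit{regular leaves} of the \textit{characteristic foliation} $\F_\Sigma$, and the set of singular points is written $\Crit(\F_\Sigma)$. When $\xi=\ker\alpha$ and $\Sigma$ is oriented by an area form $\Omega$, the leaves are oriented by the vector field $V$ with
\[
\iota_V\Omega=\alpha|_\Sigma .
\]

\noindent We call a homeomorphism $\phi$ of $Y$ a \textit{contact homeomorphism} if there are contactomorphisms $\phi_n$ of $Y$ converging to $\phi$ uniformly on compact sets. Although $\F_\Sigma$ is defined by tangent planes, it survives such limits.

\begin{thm}[Serraille--Stoki\'c {\cite[Theorem 1]{SS25}}]\label{Thm_Rigidity}
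Let $\phi$ be a contact homeomorphism of a contact $3$--manifold $(Y,\xi)$, and let $\Sigma\subset Y$ be a smooth surface whose image $\phi(\Sigma)$ is also smooth. Then $\phi_*(\F_\Sigma)=\F_{\phi(\Sigma)}$, that is:
\begin{itemize}
\item[-] $\phi(\Crit(\F_\Sigma))=\Crit(\F_{\phi(\Sigma)})$;
\item[-] $\phi$ maps each regular leaf of $\F_\Sigma$ onto a regular leaf of $\F_{\phi(\Sigma)}$.
\end{itemize}
\end{thm}

\begin{proof}
The two items are Propositions~\ref{Prop_Singular} and~\ref{Prop_Leaves}.
\end{proof}

\noindent The purpose of this note is to give a simpler proof of this theorem. Surfaces are embedded and have no boundary. They may be non-compact or non-orientable, $\xi$ need not be coorientable, and nothing is assumed about the conformal factors of the $\phi_n$.

The symplectic counterpart of Theorem~\ref{Thm_Rigidity} is due to Opshtein \cite{Op09} for hypersurfaces and to Humili\`ere--Leclercq--Seyfaddini \cite{HLS15} for all coisotropic submanifolds. In contact geometry, $C^0$-rigidity is known for Legendrians \cite{DRS24a,St25,DRS24b}, for coisotropic submanifolds under hypotheses on the conformal factors \cite{RZ20,Us21}, and for coisotropic submanifolds of cosphere bundles \cite{AIKL25}. In the sense of the last three papers, every surface in a contact $3$--manifold is coisotropic.

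The only earlier proof of Theorem~\ref{Thm_Rigidity} known to us is the one in \cite{SS25}. It characterizes the leaves by \textit{contact hammers}, using Givental's non-displacement theorem in $\mathbb{RP}^3$ \cite{Gv90}. It then studies the structure of the singular set and distinguishes two kinds of singular points. One kind requires a normal form, Giroux's neighbourhood theorem and a second displacement argument. We replace all of this by two steps.

\begin{enumerate}
\item Near a regular point, $\phi(\Sigma)$ is the plane $\{q=0\}$ in $(\R^3,\ker(dz-p\,dq))$, and its leaves are parallel to the $p$-axis. The leaves of $\Sigma$ are traced out by a contact Hamiltonian that is $\geq0$ on one side of $\Sigma$ and $\leq 0$ on the other, and this sign condition passes to $C^0$-limits. The conjugated flow therefore raises the front of the $q$-axis over $q>0$ and lowers it over $q<0$, in the sense of the minimax selector. So at $q=0$ the height $z$ cannot change and the slope $p$ cannot decrease. In other words, $\phi$ turns the characteristic flow of $\Sigma$ into a \emph{forward} motion along the leaves of $\phi(\Sigma)$.

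\item This already shows that leaves go to leaves. It also prevents a singular point from having a regular image, since every singular point is approached by the characteristic flow from two opposite sides in the same time direction.
\end{enumerate}

\noindent Apart from Sard's theorem and elementary topology, we use two classical results: the stable manifold theorem (Theorem~\ref{Thm_Stable}) and the existence of generating functions, with their minimax values (Theorem~\ref{Thm_GF}). The second takes the place of Givental's theorem. Some input of this kind is to be expected, because for smooth $\phi$ Theorem~\ref{Thm_Rigidity} is the contact Gromov--Eliashberg theorem \cite{MS14} in dimension three. No result of \cite{SS25} is used.

Several ideas are borrowed. Conjugating locally supported flows by $\phi$ is the strategy of \cite{Op09,HLS15,SS25}, and Hamiltonians vanishing on the submanifold appear in \cite{HLS15} and in the proof of \cite[Lemma 5.6]{SS25}. The idea of detecting a singular point by two leaves converging to it is from \cite[Lemmas 2.3 and 5.5]{SS25}, where it handles one of the two kinds of singular points. The minimax selector goes back to Sikorav and Chaperon \cite{Cha91}. The monotonicity of minimax values under non-negative isotopies is found in \cite{Vi92,Bh01,CN10,CFP17}. What we add is the use of this monotonicity, with opposite signs, on the two sides of a surface.

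Since the first step controls the direction of motion, it also settles \cite[Question 1]{SS25}, which asks whether a contact homeomorphism can reverse the oriented characteristic foliation. It does so exactly when a contactomorphism would.

\begin{thm}\label{Thm_Orientation}
In Theorem~\ref{Thm_Rigidity}, suppose that $\xi=\ker\alpha$ and that $\Sigma$ is oriented, and give $\phi(\Sigma)$ the orientation transported by $\phi$. If the $\phi_n$ preserve (respectively, reverse) the coorientation of $\xi$, then $\phi$ preserves (respectively, reverses) the orientation of every regular leaf.
\end{thm}

\begin{proof}
See Section~\ref{Sec_Orientation}.
\end{proof}

\section{Characteristic foliations in local coordinates}

This section collects standard facts. We express the characteristic foliation as a Hamiltonian flow, and then describe it near a regular point and near a singular point.

\medskip

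\noindent For a contact form $\beta$ with Reeb vector field $R$, the contact vector field $X_H$ of a function $H$ is given by
\[
\beta(X_H)=H,\qquad \iota_{X_H}d\beta=dH(R)\,\beta-dH .
\]
On $\R^3$ we use coordinates $(q,p,z)$ and the form $\alpha_0=dz-p\,dq$. We write
\[
\Pi=\{q=0\},\qquad O=\{p=z=0\}.
\]
The plane $\Pi$ has no singular points, and its leaves are the lines $\{q=0,\ z=\mathrm{const}\}$. They are directed by $X_q|_\Pi=\partial_p$.

\begin{lemma}\label{Lemma_Char_Field}
Let $U\subset Y$ be an open set on which $\xi=\ker\beta$ and $\Sigma\cap U=\{F=0\}$, where $dF$ vanishes nowhere. Then $X_F$ restricts to a vector field $V$ on $\Sigma\cap U$, and
\[
\iota_V\Omega=\beta|_\Sigma,
\]
where the area form $\Omega$ is determined by $dF\wedge\Omega=\beta\wedge d\beta$. In particular, $V$ is tangent to the leaves and vanishes exactly at the singular points. At each of these, $\operatorname{tr}DV\neq0$.
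\end{lemma}

\begin{proof}
Along $\Sigma$ we have $\beta(X_F)=0$ and $dF(X_F)=F\,dF(R)=0$. Contracting $dF\wedge\Omega=\beta\wedge d\beta$ with $X_F$ there gives $-dF\wedge\iota_V\Omega=\beta\wedge dF$, that is, $\iota_V\Omega=\beta|_\Sigma$. Hence $(\operatorname{div}V)\,\Omega=d\beta|_\Sigma$, which is non-zero wherever $T\Sigma=\xi$.
\end{proof}

\begin{lemma}\label{Lemma_Chart}
Around a regular point of $\Sigma$ there are coordinates $(q,p,z)$ in which $\xi=\ker\alpha_0$ and $\Sigma=\{q=0\}$.
\end{lemma}

\begin{proof}
Extend the line field $T\Sigma\cap\xi$ locally to a line field contained in $\xi$. Choose flow-box coordinates $(q,w,z)$ in which it is spanned by $\partial_w$ and $\Sigma=\{q=0\}$. A local contact form then reads $a\,dz+b\,dq$, and $a\neq0$ by regularity. With $p=-b/a$ we get $\xi=\ker(dz-p\,dq)$, and the contact condition says that $dq\wedge dp\wedge dz\neq0$.
\end{proof}

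\noindent At singular points we need only the stable manifold theorem, in its usual form without a hyperbolicity assumption.

\begin{theorem}[{\cite[Chapter IX, \S6]{Ha64}}]\label{Thm_Stable}
Let $x$ be a zero of a smooth vector field $V$. Suppose that exactly $d\geq1$ eigenvalues of $DV(x)$, counted with multiplicity, have negative real part. Then $x$ is an interior point of a $d$-dimensional $C^1$ submanifold, all of whose points converge to $x$ under the forward flow of $V$.
\end{theorem}

\section{Selectors of fronts}

Here we work in $(\R^3,\alpha_0)$ and prove Proposition~\ref{Prop_Forward}, on which both theorems rest. The \textit{front} of a Legendrian curve is its projection to the $(q,z)$-plane.

\subsection{Continuous selectors}

We recall the theorem of Chaperon \cite{Cha95} and Chekanov \cite{Che96}, together with the basic properties of the minimax \cite[\S2]{Vi92}. Both are reviewed in \cite{CN10,CFP17}.

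\begin{theorem}\label{Thm_GF}
Let $\Lambda_t\subset J^1S^1$, $t\in[0,1]$, be a Legendrian isotopy starting at the zero section. There is a smooth function $S(t,q,\eta)$ on $[0,1]\times S^1\times\R^N$, equal outside a compact set to a non-degenerate quadratic form in $\eta$, such that
\[
\Lambda_t=\{(q,\partial_qS,S)\mid\partial_\eta S=0\}\qquad\text{for every }t.
\]
The minimax $u(t,q)$ of $S(t,q,\cdot)$ is a critical value of $S(t,q,\cdot)$, and it depends continuously on $(t,q)$.
\end{theorem}

\noindent We retain only the following consequence.

\begin{cor}\label{Cor_Selector}
Let $\psi^t$ be the contact flow of a compactly supported function on $\R^3$. There is a continuous function $u:[0,1]\times\R\to\R$ such that the graph of $u(t,\cdot)$ lies in the front of $\psi^t(O)$ for each $t$. In particular, $u(0,\cdot)=0$.
\end{cor}

\begin{proof}
Take $\ell$ such that the flow is supported in $\{|q|<\ell\}$, identify $q=-\ell$ with $q=\ell$, and apply Theorem~\ref{Thm_GF}. The minimax vanishes at $q=\pm\ell$, and we extend it by zero.
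\end{proof}

\noindent A selector may jump from one branch of the front to another, but it still obeys the mean value inequality.

\begin{lemma}\label{Lemma_Mean_Value}
Let $a,b,k$ be smooth functions on a $1$--manifold $C$ without boundary, with $a$ proper and $db=k\,da$. Let $v:[a_0,a_1]\to\R$ be a continuous function whose graph lies in the image of $(a,b):C\to\R^2$. Then
\[
\min k\ \leq\ \frac{v(a_1)-v(a_0)}{a_1-a_0}\ \leq\ \max k,
\]
where the extrema are taken over $a^{-1}([a_0,a_1])$.
\end{lemma}

\begin{proof}
Changing the signs of $b,k,v$ exchanges the two inequalities, so we prove the first. Subtracting a linear function of $a$ from $b$ and $v$, we may assume that $\min k=0$. Suppose that $v(a_1)<v(a_0)$. By Sard's theorem, $b$ has a regular value $c$ with $v(a_1)<c<v(a_0)$. Let $a_*$ be the last point at which $v=c$, so that $v<c$ on $(a_*,a_1]$.

Choose $x_j\in C$ with $a(x_j)>a_*$, $a(x_j)\to a_*$ and $b(x_j)=v(a(x_j))<c$. By properness, a subsequence converges to a point $x$ with $a(x)=a_*$ and $b(x)=c$. There $k\,da=db\neq0$, so $da\neq0$ and $k>0$. Near $x$, then, $b$ is an increasing function of $a$. This gives $b(x_j)>c$ for large $j$ in the subsequence, a contradiction.
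\end{proof}

\subsection{Hamiltonians that change sign across a plane}

\begin{lemma}\label{Lemma_Two_Points}
Let $\delta>0$, and let $\psi^t$ be the contact flow of a compactly supported function $H$ such that $qH\geq0$ on $\{|q|\geq\delta\}$. Then $\psi^1(O)\cap\{|q|\leq\delta\}$ contains a point with $z=0$ and a point with $p\geq0$.
\end{lemma}

\begin{proof}
Write $\psi^t(s,0,0)=(Q,P,Z)(t,s)$ for $(t,s)\in\R^2$, and note that $Q=s$ for large $|s|$. Each $\psi^t(O)$ is Legendrian and $\alpha_0(X_H)=H$, so
\begin{equation}\label{Eq_dZ}
dZ=P\,dQ+H(Q,P,Z)\,dt .
\end{equation}
Let $u$ be given by Corollary~\ref{Cor_Selector}, and let $q_0>\delta$ be a regular value of $Q$. On the curve $C=Q^{-1}(q_0)$ the function $t$ is proper, and \eqref{Eq_dZ} reads $dZ=H\,dt$ with $H\geq0$. Lemma~\ref{Lemma_Mean_Value}, applied to $(a,b)=(t,Z)$ and $v=u(\cdot,q_0)$, gives $u(1,q_0)\geq u(0,q_0)=0$. In the same way, $u(1,q_0)\leq0$ for regular values $q_0<-\delta$. Regular values are dense and $u$ is continuous, so
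\[
u(1,-\delta)\leq0\leq u(1,\delta).
\]
Thus $u(1,\cdot)$ vanishes somewhere in $[-\delta,\delta]$, which gives the first point. For the second, apply Lemma~\ref{Lemma_Mean_Value} to the line $C=\{t=1\}$, on which $dZ=P\,dQ$, with $v=u(1,\cdot)$ on $[-\delta,\delta]$. It shows that the maximum of $P$ over $\{t=1,\ |Q|\leq\delta\}$ is non-negative.
\end{proof}

\begin{prop}\label{Prop_Forward}
Let $\psi_n$ be the time-one maps of compactly supported functions $H_n$ on $\R^3$ such that $qH_n\geq0$ on $\{|q|\geq\delta_n\}$, where $0<\delta_n\to0$. Suppose that the $\psi_n$ converge uniformly to a compactly supported homeomorphism $\psi$ with $\psi(\Pi)=\Pi$. Then for every $y\in\Pi$,
\[
z(\psi(y))=z(y)\qquad\text{and}\qquad p(\psi(y))\geq p(y).
\]
\end{prop}

\begin{proof}
The affine maps $(q,p,z)\mapsto(q,\,p+p_0,\,z+z_0+p_0q)$ preserve $\alpha_0$ and $q$, and act on $\Pi$ by translations. Conjugating by one of them, we may assume that $y=0$.

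Let $w_n\in O$ be any points with $|q(\psi_n(w_n))|\leq\delta_n$. Then $q(\psi(w_n))\to0$. As $\psi$ has compact support, the sequence $w_n$ is bounded, and its accumulation points lie in $O\cap\psi^{-1}(\Pi)=O\cap\Pi=\{0\}$. Hence $w_n\to0$ and $\psi_n(w_n)\to\psi(0)$.

By Lemma~\ref{Lemma_Two_Points}, one choice of the $w_n$ has $z(\psi_n(w_n))=0$ for all $n$, and another has $p(\psi_n(w_n))\geq0$ for all $n$. Therefore $z(\psi(0))=0$ and $p(\psi(0))\geq0$.
\end{proof}

\section{$C^0$-Rigidity of singular points, leaves and orientations}

We now apply Proposition~\ref{Prop_Forward} to the characteristic flow of $\Sigma$ and read off both theorems. Composition and inversion of homeomorphisms of a manifold are continuous for uniform convergence on compact sets \cite{Ar46}. In particular $\phi_n^{-1}\to\phi^{-1}$, so the hypotheses are symmetric in $\Sigma$ and $\Sigma':=\phi(\Sigma)$.

\subsection{The conjugated characteristic flow}\label{Sec_Setup}

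Fix $x\in\Sigma$ such that $\phi(x)$ is a regular point of $\Sigma'$. The point $x$ itself is allowed to be singular. By Lemma~\ref{Lemma_Chart}, we can identify a neighbourhood $U'$ of $\phi(x)$ with an open subset of $(\R^3,\ker\alpha_0)$ so that $\Sigma'\cap U'=\Pi\cap U'$.

Choose a relatively compact coordinate ball $U$ centred at $x$, with $\phi(\overline U)\subset U'$, on which $\xi=\ker\beta$ and $\Sigma\cap U$ is the zero set of a coordinate function $F$. We may arrange that:
\begin{enumerate}[label=(\alph*)]
\item $F$ and $q\circ\phi$ have the same sign at every point of $U$;
\item for all $n$, we have $\phi_n(\overline U)\subset U'$ and $\phi_n^*\alpha_0=f_n\beta$ on $U$ with $f_n>0$.
\end{enumerate}
Indeed, $q\circ\phi$ has a constant non-zero sign on each of the two components of $U\setminus\Sigma$, and it takes both signs because $\phi(U)$ is open. So (a) holds for $F$ or for $-F$. Since $U$ is connected, (b) holds for $\beta$ or for $-\beta$ after passing to a subsequence.

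Let $\chi\geq0$ be a smooth function with compact support in $U$, equal to $1$ near $x$. Let $\theta^t$ be the contact flow of $H=\chi F$ with respect to $\beta$, extended by the identity to $Y$. Along $\Sigma\cap U$ we have $H=0$ and $dH=\chi\,dF$, so $X_H=\chi V$ there, with $V$ as in Lemma~\ref{Lemma_Char_Field}. In particular, $\theta^t$ preserves $\Sigma$.

\begin{lemma}\label{Lemma_Monotone}
Along every orbit of $\theta^t$ in $\Sigma\cap U$, the function $z\circ\phi$ is constant and the function $p\circ\phi$ is non-decreasing.
\end{lemma}

\begin{proof}
Fix $t>0$ and set
\[
\psi_n=\phi_n\circ\theta^t\circ\phi_n^{-1},\qquad\psi=\phi\circ\theta^t\circ\phi^{-1}.
\]
These maps are supported in a common compact subset of $U'$, and we extend them from $U'$ to $\R^3$ by the identity. Then $\psi_n\to\psi$ uniformly, and $\psi(\Pi)=\Pi$.

The map $\psi_n$ is the time-one map of $H_n=t\,(f_n\chi F)\circ\phi_n^{-1}$, extended by zero. Choose $\delta_n\to0$ with $\delta_n>\sup_U|q\circ\phi_n-q\circ\phi|$. If $w\in U$ and $|q(\phi_n(w))|\geq\delta_n$, then $q(\phi_n(w))$ has the sign of $q(\phi(w))$, which by (a) is the sign of $F(w)$. Together with (b), this shows that $qH_n\geq0$ on $\{|q|\geq\delta_n\}$. So Proposition~\ref{Prop_Forward} applies. For $w\in\Sigma\cap U$ and $y=\phi(w)$ we have $\psi(y)=\phi(\theta^t(w))$, and the lemma follows.
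\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Rigidity}}

\begin{prop}\label{Prop_Singular}
A point $x\in\Sigma$ is singular if and only if $\phi(x)\in\Sigma'$ is singular.
\end{prop}

\begin{proof}
By symmetry, it is enough to exclude that $x$ is singular and $\phi(x)$ is regular. Suppose that this happens, and use the notation of Section~\ref{Sec_Setup}. By Lemma~\ref{Lemma_Char_Field}, $DV(x)$ has an eigenvalue with non-zero real part. Theorem~\ref{Thm_Stable}, applied to $\chi V$ or to $-\chi V$, gives an embedded open arc $A\subset\Sigma\cap U$ through $x$ whose points all converge to $x$ under $\theta^t$ as $t\to+\infty$, or all do so as $t\to-\infty$.

By Lemma~\ref{Lemma_Monotone}, $z\circ\phi$ is constant on $A$, and $p\circ\phi|_A$ attains its maximum (in the second case, its minimum) at $x$. But $\phi$ is injective, and both $q\circ\phi$ and $z\circ\phi$ are constant on $A$. So $p\circ\phi|_A$ is a continuous injective function on an open interval, and such a function has no extremum.
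\end{proof}

\begin{prop}\label{Prop_Leaves}
The image of a regular leaf $\mathcal L$ of $\F_\Sigma$ is a regular leaf of $\F_{\Sigma'}$.
\end{prop}

\begin{proof}
Let $x\in\mathcal L$. By Proposition~\ref{Prop_Singular}, $\phi(x)$ is regular, so Section~\ref{Sec_Setup} applies. As $V(x)\neq0$, the orbit $\theta^t(x)$, for small $|t|$, parametrizes an interval of $\mathcal L$ around $x$. By Lemma~\ref{Lemma_Monotone}, $\phi$ maps this interval into a segment of $\{q=0,\ z=\mathrm{const}\}\cap U'$, and hence into one leaf of $\F_{\Sigma'}$. Since $\mathcal L$ is connected, $\phi(\mathcal L)$ lies in a single leaf $\mathcal L'$. By symmetry, $\phi^{-1}(\mathcal L')$ lies in a single leaf, which must be $\mathcal L$. Thus $\phi(\mathcal L)=\mathcal L'$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Orientation}}\label{Sec_Orientation}

Orient $Y$ by $\alpha\wedge d\alpha$. Every $\phi_n$ preserves this orientation, and so does $\phi$, because local degrees are stable under uniform limits. The \textit{positive side} of an oriented surface is locally $\{F>0\}$, where $F$ is a defining function for which the form $\Omega$ of Lemma~\ref{Lemma_Char_Field} is positive. Since $\phi$ respects the orientations of $Y$ and of the surfaces, it takes the positive side of $\Sigma$ to that of $\Sigma'$.

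Let $x\in\Sigma$ be regular, so that $\phi(x)$ is regular too. Using the coordinate changes $(p,z)\mapsto(-p,-z)$ and $(q,p)\mapsto(-q,-p)$, we choose the chart $U'$ so that $\alpha_0$ is a positive multiple of $\alpha$ and $q>0$ on the positive side of $\Sigma'$. By Lemma~\ref{Lemma_Char_Field}, the leaves of $\Sigma'$ are then oriented by $\partial_p$.

By (a), $F>0$ on the positive side of $\Sigma$. By (b), $\beta$ is a positive multiple of $\alpha$ if the $\phi_n$ preserve the coorientation, and a negative multiple if they reverse it. So by Lemma~\ref{Lemma_Char_Field} the leaves of $\Sigma$ are oriented by $V$ in the first case and by $-V$ in the second. In both cases, Lemma~\ref{Lemma_Monotone} says that $\phi$ takes the direction of $V$ to the direction of $\partial_p$. \qed

\end{document}
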